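\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\op}{OP}
\DeclareMathOperator{\hop}{HOP}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\eps}{\varepsilon}

\title{A solution to the honeymoon Oberwolfach problem with at most one odd table, and an asymptotic result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The honeymoon Oberwolfach problem asks for a $1$-factorization of $K_{2n}$ in which one $1$-factor forms cycles of prescribed lengths $2m_1,\ldots,2m_t$ with each of the others. We construct a solution, for every $n$, whenever at most one $m_i$ is odd. In particular, this settles the case in which all $m_i$ are even. We also prove that, for all sufficiently large $n$, a solution exists for arbitrary $m_1,\ldots,m_t$, except possibly when exactly one $m_i$ equals $2$ and at least two are odd.
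\end{abstract}

\section{Introduction}

In 2019, Lepine and \v{S}ajna~\cite{LS} introduced the following variant of Ringel's Oberwolfach problem.
\begin{quote}
A conference is attended by $n$ newlywed couples. Its round tables hold $m_1,\ldots,m_t$ couples, where each $m_i\geq 2$ and $m_1+\cdots+m_t=n$. Can $2n-2$ meals be arranged so that everyone sits beside their spouse at every meal, and beside each other participant at exactly one meal?
\end{quote}
To state this in terms of graphs, let $I$ be the $1$-factor of $K_{2n}$ that joins spouses. A $1$-factor $M$ of $K_{2n}-I$ has \emph{type} $F=[m_1,\ldots,m_t]$ if the cycles of $M\cup I$ have lengths $2m_1,\ldots,2m_t$. We call $n$ the \emph{order} of $F$, and use exponents for repeated entries. The \emph{honeymoon Oberwolfach problem} $\hop(F)$ asks for a decomposition of $K_{2n}-I$ into $1$-factors of type $F$. (In~\cite{LS} it is written $\hop(2m_1,\ldots,2m_t)$.) No instance without a solution is known.

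The original problem $\op(F)$ asks for a decomposition of $K_n$, less a $1$-factor if $n$ is even, into $2$-factors with cycle lengths $m_1,\ldots,m_t$. It has been solved when all lengths are even, by H\"aggkvist~\cite{H} and Bryant and Danziger~\cite{BD}; for two tables, by Traetta~\cite{T}; and for large $n$, by Glock, Joos, Kim, K\"uhn and Osthus~\cite{GJKKO} and by Keevash and Staden~\cite{KS}. Burgess, Danziger and Lacaze-Masmonteil~\cite{BDL} recently solved its directed version for even lengths and $n\equiv 2\pmod 4$. Less is known about the honeymoon problem. The main results are those of Lepine and \v{S}ajna, and of Jerade and \v{S}ajna.

\begin{theorem}[\cite{JS,LS}]\label{known}
Let $F=[m_1,\ldots,m_t]$ have order $n$. Then $\hop(F)$ has a solution in each of the following cases:
\begin{enumerate}
\item $m_1=\cdots=m_t$;
\item every $m_i$ is divisible by $4$;
\item $n$ is odd and $t=2$;
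\item $n$ is odd and $\op(F)$ has a solution;
\item $n\leq 20$.
\end{enumerate}
\end{theorem}

Generalizations have been studied by Rinaldi~\cite{R} and Akbari~\cite{A1,A2}. Combined with~\cite{GJKKO}, Theorem~\ref{known} covers large odd $n$ when no $m_i$ equals $2$. To our knowledge, the problem has remained open when all $m_i$ are even, and no asymptotic solution has been available for even $n$. We prove the following two theorems.

\begin{theorem}\label{main}
If at most one entry of $F$ is odd, then $\hop(F)$ has a solution.
\end{theorem}

\begin{theorem}\label{large}
There is an integer $n_0$ such that $\hop(F)$ has a solution for every type $F$ of order $n\geq n_0$, except possibly when $F$ has exactly one entry equal to $2$ and at least two odd entries.
\end{theorem}

The paper is organized as follows. Section~\ref{S:prem} contains the notation and the results that we quote. In Section~\ref{S:red}, we reduce the case of even entries to the factorization of certain $6$-regular graphs, and these graphs are factorized in Section~\ref{S:rings}. Section~\ref{S:odd} deals with one odd entry and completes the proof of Theorem~\ref{main}. Theorem~\ref{large} is proved in Section~\ref{S:large}.

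\section{Notation and preliminaries}\label{S:prem}

We regard the couples as the vertices of $K_n$. The spouse of a person $x$ is $\bar x$. If $G$ is a graph whose vertices are couples, then $\widehat G$ is obtained by replacing each vertex by its two members, and each edge by the four edges between the corresponding couples. These four edges lie \emph{over} the edge of $G$. Thus $\widehat{K_n}=K_{2n}-I$.

A \emph{seating} of a set of couples is a perfect matching $M$ of their members that contains no edge of $I$. Its \emph{tables} are the cycles formed by $M$ and the edges of $I$, and the \emph{size} of a table is its number of couples. The type of $M$ is the list of table sizes. An \emph{$F$-factorization} of a graph is a partition of its edges into seatings of type $F$.

A \emph{form} is one of the three nonzero linear maps $\F^2\to\F$. We will repeatedly use the fact that, if $f$ and $g$ are distinct forms, then $z\mapsto(f(z),g(z))$ is a permutation of $\F^2$. Since cycles are $3$-colourable, the vertices of any path or cycle can be given forms so that adjacent vertices receive distinct forms. The first part of the next lemma is the observation behind Theorem~\ref{known}(4).

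\begin{lemma}\label{cycle}
Let $C$ be a cycle of length $p\geq3$. Then $\widehat C$ has a $[p]$-factorization. If $p$ is even, it also has a $[2^{p/2}]$-factorization.
\end{lemma}

\begin{proof}
Let the $i$th couple of $C$ be $\{u_i^0,u_i^1\}$, and choose forms with $f_i\neq f_{i+1}$ for $i\in\mathbb Z_p$. For each $z\in\F^2$, the edges $u_i^{f_i(z)}u_{i+1}^{f_{i+1}(z)+1}$ form a seating of type $[p]$, and these four seatings partition $\widehat C$. If $p$ is even, split $C$ into two perfect matchings $J$, and split each $\widehat J$ into two perfect matchings.
\end{proof}

Suppose that $F$ has $s$ entries equal to $2$, where $s\neq1$. Let $F^\flat$ be the $2$-regular graph with a cycle of length $m_i$ for each $m_i\geq3$ and, if $s\geq2$, one further cycle of length $2s$. By Lemma~\ref{cycle}, $\widehat{F^\flat}$ has an $F$-factorization, which consists of four seatings.

Most of our constructions group the couples in pairs.

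\begin{definition}
A \emph{column} consists of two couples. Its four members are labelled $(\alpha,\eps)\in\F^2$, where $(\alpha,0)$ and $(\alpha,1)$ are spouses. The four edges between its two couples are its \emph{verticals}. For columns $u,v$ and $\kappa\in\F$, the \emph{link} $B_\kappa(u,v)$ consists of the eight edges joining a person $(\alpha,\eps)$ of $u$ to a person $(\beta,\eps+\kappa)$ of $v$.
\end{definition}

The links $B_0(u,v)$ and $B_1(u,v)$ partition the sixteen edges between $u$ and $v$. In explicit lists, we write $u_p$ for the person $(\alpha,\eps)$ of $u$ with $p=2\alpha+\eps$. The couples of $u$ are then $\{u_0,u_1\}$ and $\{u_2,u_3\}$, and $B_0$ joins labels of equal parity. We write $\bar p$ for the label of the spouse of $u_p$.

\begin{definition}
For $k\geq3$, a \emph{$k$-ring} consists of $k$ columns in cyclic order, with one link between each two consecutive columns. A \emph{$2$-ring} consists of two columns and both links between them. A \emph{full $k$-ring} is a $k$-ring together with the verticals of all its columns.
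\end{definition}

Besides Walecki's decomposition of $K_m$ into Hamilton cycles and at most one perfect matching (see~\cite{W}), we use the following results.

\begin{theorem}[\cite{B}]\label{bryant}
Let $m\geq11$ and let $\Phi$ be a $2$-regular simple graph of order $m$. Then $K_m$ decomposes into a copy of $\Phi$, Hamilton cycles and, if $m$ is even, a perfect matching.
\end{theorem}

\begin{theorem}[\cite{T}]\label{traetta}
If $m_1,m_2\geq3$ and $m_1+m_2>9$, then $\op([m_1,m_2])$ has a solution.
\end{theorem}

A graph of order $n$ and edge density $d$ is \emph{$(\eta,h)$-typical} if every set $S$ of at most $h$ vertices has $((1\pm\eta)d)^{|S|}n$ common neighbours.

\begin{theorem}[\cite{KS}]\label{keevash}
For every $\gamma>0$ there are $h$, $\eta>0$ and $n_1$ such that every $(\eta,h)$-typical $2r$-regular graph of order $n\geq n_1$ with $r>\gamma n$ can be decomposed into any given family of $r$ two-factors.
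\end{theorem}

\section{Setup and approach}\label{S:red}

We follow the strategy of~\cite{BDL}, which builds on~\cite{BD,H}. Most of the graph is split into blown-up Hamilton cycles, which are handled by a version of H\"aggkvist's lemma. One exceptional piece remains, and it is factorized by splicing a few caps with copies of a centre piece. In~\cite{BDL} the exceptional piece is a fixed graph. We let it depend on $F$, with a separate component for each long table, so that only six seatings have to be spliced.

The decomposition comes from the multigraph $2K_m$ whose vertices are the columns. The two edges joining a pair of columns will stand for the two links.

\begin{lemma}\label{base}
Let $m\geq11$, and let $\Phi$ be a $2$-regular loopless multigraph of order $m$ with at most one cycle of length $2$. Then $2K_m$ decomposes into a copy of $\Phi$ and $m-2$ Hamilton cycles.
\end{lemma}

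\begin{proof}
Suppose first that $\Phi$ is simple. Apply Theorem~\ref{bryant} to one copy of $K_m$ and Walecki's construction to the other. If $m$ is even, this leaves two perfect matchings $I_1$ and $I_2$, and we label the second copy so that $I_1\cup I_2$ is a Hamilton cycle.

Now let $\Phi$ have a $2$-cycle. Form $\Phi'$ by replacing it and another cycle, of length $k\geq3$, by a cycle $C$ of length $k+2$. Carry out the construction above for $\Phi'$, and let $w,x,y,z$ be consecutive vertices of $C$. We claim that we can arrange for one of the Hamilton cycles to have the form $H=(x,y,\ldots,w,z,\ldots)$.

If $m$ is odd, we simply label the second copy of $K_m$ accordingly. If $m$ is even, we may assume that $wy$ and $xz$ are not both in $I_1$; otherwise we move $w,x,y,z$ one step along $C$, which has length at least $5$. Since $xy\notin I_1$, the simple graph $I_1\cup\{xy,wz\}$ is then a union of disjoint paths, each beginning and ending with an edge of $I_1$. If $xy$ and $wz$ lie on the same path, then it contains $x,y,w,z$ or $w,z,x,y$ consecutively. The paths can therefore be joined into a Hamilton cycle $H$ of the required form that alternates with $I_1$. We take $I_2=H-I_1$, proving the claim.

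Finally, move $wx$ and $yz$ from $\Phi'$ to $H$, and move $xy$ and $wz$ from $H$ to $\Phi'$. This turns $\Phi'$ into a copy of $\Phi$, and $H$ remains a Hamilton cycle.
\end{proof}

The next lemma is our analogue of H\"aggkvist's lemma~\cite{H} and of its directed version~\cite[Theorem~3.4]{BDL}.

\begin{lemma}\label{ring}
Let $m\geq3$, and let $F$ be a type of order $2m$ with all entries even. Every $m$-ring has an $F$-factorization.
\end{lemma}

\begin{proof}
Index the columns by $\mathbb Z_m$, and let $B_{\kappa_i}$ be the link between columns $i$ and $i+1$. Choose \emph{boundary} columns so that the distances between successive ones are $m_1/2,\ldots,m_t/2$. Put $\theta_i=0$ at the boundary columns and $\theta_i=1$ elsewhere, and choose forms with $f_i\neq f_{i+1}$. For $z\in\F^2$ and $\eps\in\F$, name the people of column $i$ as follows:
\begin{equation}\label{lr}
r_i^\eps=\bigl(f_i(z)+\theta_i\eps,\ \eps\bigr),\qquad
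\ell_i^\eps=\bigl(f_i(z)+\theta_i\eps+1,\ \eps\bigr).
\end{equation}
Let $M_z$ be the seating with edges
\begin{equation}\label{edges}
r_i^\eps\,\ell_{i+1}^{\eps+\kappa_i}\qquad(i\in\mathbb Z_m,\ \eps\in\F).
\end{equation}
Fix $i$ and $\eps$. As $z$ varies, the first coordinates of the two ends of~\eqref{edges} take all four pairs of values. Hence the four seatings $M_z$ partition each link.

At a boundary column, $\{\ell_i^0,\ell_i^1\}$ and $\{r_i^0,r_i^1\}$ are the couples. At any other column, the couples are $\{\ell_i^0,r_i^1\}$ and $\{\ell_i^1,r_i^0\}$. So two strands leave a couple in one boundary column, pass through all couples of the columns that follow, and end at a couple in the next boundary column. If these boundary columns are at distance $d$, the resulting table has size $2d$. Thus $M_z$ has type $F$.
\end{proof}

\begin{definition}
A type of order $2k$ is \emph{admissible} if some full $k$-ring has a factorization into seatings of that type.
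\end{definition}

A full ring is $6$-regular, so such a factorization consists of six seatings.

\begin{theorem}\label{reduction}
Let $F$ be a type of order $2m\geq22$ with all entries even. If $F$ can be partitioned into admissible types, at most one of which has order $4$, then $\hop(F)$ has a solution.
\end{theorem}

\begin{proof}
Group the couples into $m$ columns. Let $\Phi$ have a $k$-cycle for each part of $F$ of order $2k$, and apply Lemma~\ref{base}. For each pair of columns, assign $B_0$ to one of the two edges of $2K_m$ joining them and $B_1$ to the other. We may do this so that each cycle of $\Phi$, with its verticals, becomes the full ring needed for the corresponding part of $F$. These full rings are vertex-disjoint, contain all the verticals, and together give six seatings of type $F$. Each Hamilton cycle becomes an $m$-ring, to which Lemma~\ref{ring} applies.
\end{proof}

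\section{Factorizations of full rings}\label{S:rings}

We build four seatings $N_0,N_1,N_2,N_3$ that travel once around the ring, and two seatings $W_0,W_1$ that travel out and back. In a path written $\langle\cdots\rangle$ below, the first, third, fifth, \ldots\ edges join spouses, and the other edges belong to the seating.

Let $\rho$ be the permutation $(0\,2\,1\,3)$ of the labels, and let $\tau=(0\,2)$.

\begin{definition}
Let $\sigma\in\{\rho,\rho^{-1}\}$ and $\pi\in\{\mathrm{id},\tau\}$. A \emph{step} $(\sigma,\pi)$ consists of the verticals of a column $u$ and the link $B_0(u,v)$ to the next column, together with the four paths
\[
\langle u_p,\ u_{\bar p},\ u_{\overline{\sigma(p)}},\ u_{\sigma(p)},\ v_{\pi(\sigma(p))}\rangle\qquad(p=0,1,2,3).
\]
A \emph{centre piece} is a sequence of consecutive steps in which the permutations $\pi\circ\sigma$ compose to the identity.
\end{definition}

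Each of these paths visits both couples of $u$. Together they use each vertical of $u$ once, and they use a perfect matching of $B_0(u,v)$. The other four edges of the link form a second perfect matching; we call them \emph{spare}.

\begin{lemma}\label{centre}
For every integer $j\geq0$ with $j\neq1$, there is a centre piece with $j$ steps.
\end{lemma}

\begin{proof}
The steps $(\rho,\mathrm{id})$ and $(\rho^{-1},\mathrm{id})$ form a centre piece. Since $\tau\circ\rho=(2\,1\,3)$ has order $3$, so do three copies of $(\rho,\tau)$. Now write $j$ as a sum of twos and threes.
\end{proof}

\begin{lemma}\label{general}
The type $[2k]$ is admissible for $k\geq4$. The type $[2,2k-2]$ is admissible for $k=3$ and for $k\geq5$.
\end{lemma}

\begin{proof}
For $[2k]$, the \emph{cap} consists of two columns $a,b$, their verticals and $B_0(a,b)$. We use the paths
\[
\begin{array}{ll}
N_0:\ \langle a_0,a_1,a_2,a_3,b_3,b_2,b_1,b_0\rangle, &
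N_1:\ \langle a_1,a_0,a_3,a_2,b_2,b_3,b_0,b_1\rangle,\\
N_2:\ \langle a_2,a_3,b_1,b_0,a_0,a_1,b_3,b_2\rangle, &
N_3:\ \langle a_3,a_2,b_0,b_1,a_1,a_0,b_2,b_3\rangle.
\end{array}
\]
For $[2,2k-2]$, the cap consists of three columns $a,b,c$, their verticals, $B_0(a,b)$ and $B_1(b,c)$. Each $N_p$ receives a path and a table of size $2$:
\[
\begin{array}{lll}
N_0: & \langle a_0,a_1,a_2,a_3,b_1,b_0,c_1,c_0\rangle, & \{b_2c_3,\,b_3c_2\};\\
N_1: & \langle a_1,a_0,a_3,a_2,b_2,b_3,c_0,c_1\rangle, & \{b_0c_3,\,b_1c_2\};\\
N_2: & \langle a_2,a_3,b_3,b_2,c_1,c_0,c_3,c_2\rangle, & \{a_0b_0,\,a_1b_1\};\\
N_3: & \langle a_3,a_2,b_0,b_1,c_0,c_1,c_2,c_3\rangle, & \{a_0b_2,\,a_1b_3\}.
\end{array}
\]
In this case we also give the table $\{b_0b_2,b_1b_3\}$ to $W_0$ and the table $\{b_0b_3,b_1b_2\}$ to $W_1$.

In both cases $N_p$ covers all couples of the cap, and its path begins and ends at label $p$. Every edge of the cap has been used exactly once, apart from the verticals with labels $02$ and $13$ in its first and last columns.

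Follow the cap by a link $B_0$. In this link, give $N_p$ the edge with label $p$ at both ends, and call the other four edges spare. Continue with a centre piece whose last step leads back to column $a$. It needs $k-2$ steps in the first case and $k-3$ in the second, so it exists by Lemma~\ref{centre}. We now have a full $k$-ring. The path of $N_p$ returns to $a_p$ after visiting every couple outside the cap, so $N_p$ has the required type.

For $e\in\{0,1\}$, give $W_e$ the two spare edges of parity $e$ in the link that follows the cap. Whenever its two strands reach a column outside the cap, they pass to the spouses and continue along the spare edges there. Thus $W_0$ and $W_1$ take opposite parities in every link, and share out the spare edges. At either end, the strands of $W_e$ stop at two people whose labels have the same parity. Join their spouses by the unused vertical between them. This uses the four remaining verticals. It also closes $W_e$ into one table, which contains all couples other than those in the middle column of a three-column cap. Hence $W_e$ has the required type.
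\end{proof}

\begin{lemma}\label{small}
The types $[6]$ and $[2,6]$ are admissible. So is every type that is a union of $j\geq1$ blocks, each equal to $[4]$ or $[2,2]$.
\end{lemma}

\begin{proof}
The first two factorizations are given in Appendix~\ref{A:small}. For the last statement, let $a$ and $b$ be columns. The link $B_0(a,b)$ splits into two seatings of either type:
\[
\begin{array}{rll}
[2,2]: & \{a_0b_0,a_1b_1,a_2b_2,a_3b_3\}, & \{a_0b_2,a_1b_3,a_2b_0,a_3b_1\};\\{}
[4]: & \{a_0b_0,a_1b_3,a_2b_2,a_3b_1\}, & \{a_0b_2,a_1b_1,a_2b_0,a_3b_3\}.
\end{array}
\]
This link together with the verticals of $a$ and $b$ splits into four seatings of either type. For $[2,2]$, split the verticals into two perfect matchings. For $[4]$, use
\[
\begin{array}{ll}
\{a_0a_2,a_1b_1,a_3b_3,b_0b_2\}, & \{a_1a_3,a_0b_0,a_2b_2,b_1b_3\},\\
\{a_0a_3,a_1b_3,a_2b_0,b_1b_2\}, & \{a_1a_2,a_0b_2,a_3b_1,b_0b_3\}.
\end{array}
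\]
Interchanging the spouses in both couples of $b$ gives the same statements for $B_1(a,b)$.

Now split the links of a full $2j$-ring alternately into two sets of $j$ disjoint links, and assign the $j$ blocks to the links of each set. The first set, together with all the verticals, gives four seatings. The second set gives two more.
\end{proof}

\begin{theorem}\label{even}
If every entry of $F$ is even, then $\hop(F)$ has a solution.
\end{theorem}

\begin{proof}
By Theorem~\ref{known}, we may assume that $n\geq22$ and that some entry is at least $4$. If the number of $2$s in $F$ is odd, form one part from a $2$ and an entry that is at least $4$. Let the remaining $2$s and $4$s, if there are any, form a single part. Let each remaining entry be a part by itself. All parts are admissible by Lemmas~\ref{general} and~\ref{small}, and at most one has order $4$. The result follows from Theorem~\ref{reduction}.
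\end{proof}

\section{Factorizations with one odd table}\label{S:odd}

When $n$ is odd, we use Hamilton paths in place of Hamilton cycles. One end of each path is capped by an extra couple, and the other by a vertical. No exceptional piece is needed.

\begin{theorem}\label{odd}
If $F$ has exactly one odd entry, then $\hop(F)$ has a solution.
\end{theorem}

\begin{proof}
Write $n=2m+1$, and let $q$ be the odd entry. By Theorem~\ref{known}, we may assume that $m\geq10$. Suppose first that $F=[q,2^s]$. Theorem~\ref{known} covers $s\leq1$. For $s\geq2$, Theorem~\ref{traetta} decomposes $K_n$ into copies of $F^\flat$, and Lemma~\ref{cycle} applies. We may therefore write $F=[2d_1,\ldots,2d_h,q]$ with $d_1\geq2$.

Take one couple $\{\infty^0,\infty^1\}$, and group the others into columns indexed by $\mathbb Z_m$. Walecki's zigzag paths
\[
(j,\ j+1,\ j-1,\ j+2,\ j-2,\ \ldots)\qquad(j\in\mathbb Z_m)
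\]
are Hamilton paths whose edges have differences $\pm1,\pm2,\ldots,\pm(m-1)$, in that order. They cover every pair of columns twice, and every column is first in one path and last in one path. Each pair $\{u,u+1\}$ is the first edge of one path, traversed from $u$ to $u+1$. It is also the last edge of one path, traversed from $u+1$ to $u$ if $m$ is even, and from $u$ to $u+1$ if $m$ is odd. For every other pair of columns, assign $B_0$ to one of its two occurrences and $B_1$ to the other.

We construct four seatings $M_z$, $z\in\F^2$, from each path. Number its columns $1,\ldots,m$ in order. Let the boundary columns be those numbered $d_1,\ d_1+d_2,\ \ldots,\ d_1+\cdots+d_h$. The last of these numbers is $m-(q-1)/2$, so they all lie between $2$ and $m-1$. Define $\theta_i$, $f_i$, $r_i^\eps$ and $\ell_i^\eps$ for $2\leq i\leq m-1$ as in~\eqref{lr}, and use the edges~\eqref{edges} for $2\leq i\leq m-2$. It remains to describe the two ends. All forms below are evaluated at $z$.

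\medskip\noindent
\emph{The last edge.} Let $g_0,g_1$ be the two forms other than $f_{m-1}$. For each $\eps\in\F$, join $r_{m-1}^\eps$ to the person $(\eps,g_\eps)$ of column $m$. Add the vertical joining $(0,g_0+1)$ and $(1,g_1+1)$. As $z$ varies, each vertical of column $m$ is used once. So is each of the eight edges that join a person $(\alpha,\eps)$ of column $m-1$ to a person $(\eps,\delta)$ of column $m$.

\medskip\noindent
\emph{The first edge.} Here we must use the eight edges between columns $1$ and $2$ that are left over by the path having this pair as its last edge. Put $f=f_2$ and $\theta=\theta_2$, and let $g$ be a form other than $f$.

If $m$ is even, the available edges join $(\beta,\eps)$ in column $2$ to $(\eps+1,\delta)$ in column $1$. For each $\eps\in\F$, join $\ell_2^\eps$ to the person $(\eps+1,g)$ of column $1$, and join $\infty^\eps$ to the person $(f+\eps,g+1)$ of column $1$.

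If $m$ is odd, the available edges join $(\beta,\eps)$ in column $2$ to $(\alpha,\beta+1)$ in column $1$. For each $\eps\in\F$, join $\ell_2^\eps$ to the person $(g+\eps,f+\theta\eps)$ of column $1$, and join $\infty^\eps$ to the spouse of that person.

In both cases, since $f\neq g$, the four seatings use each available edge once. They also use each edge between $\{\infty^0,\infty^1\}$ and column $1$ once.

\medskip
In each $M_z$, two strands leave the extra couple, pass through the two couples of column $1$, and close at column $d_1$. This is a table of size $2d_1$. As in Lemma~\ref{ring}, the following tables have sizes $2d_2,\ldots,2d_h$. The last table contains one couple of the last boundary column and both couples of each of the $(q-1)/2$ later columns, so it has size $q$. The $4m$ seatings have type $F$ and partition $K_{2n}-I$.
\end{proof}

Our first main result is now immediate.

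\medskip\noindent
\textbf{Theorem~\ref{main}.} \emph{If at most one entry of $F$ is odd, then $\hop(F)$ has a solution.}

\begin{proof}
Combine Theorems~\ref{even} and~\ref{odd}.
\end{proof}

\section{Factorizations of large order}\label{S:large}

For even $n$, the graph $K_n$ has odd degree, so Theorem~\ref{keevash} cannot be applied to it directly. We again set aside an exceptional piece. It is a regular graph $H$ of bounded odd degree such that $\widehat H$ has an $F$-factorization.

A \emph{switch} in a seating replaces two edges $xe,ya$ by $xa,ye$, where $x,y,a,e$ belong to four different couples. Its \emph{new pairs} are the two pairs of couples over which $xa$ and $ye$ lie.

\begin{lemma}\label{switches}
Let $F$ have even order $n\geq10$, and let $v$ be the sum of its entries that are at least $3$. Let $J$ be a perfect matching of $K_n$, and split $\widehat J$ into two seatings $M_1,M_2$. Both can be turned into seatings of type $F$ by a total of at most $v$ switches. Moreover, each couple is involved in at most six switches, and the new pairs are distinct and lie outside $J$.
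\end{lemma}

\begin{proof}
Each edge of $J$ carries a table of size $2$ in both seatings. Choose two orderings of the edges of $J$, one for each seating, such that no two edges are consecutive in both. Group the entries of $F$ that are at least $3$ into single even entries and pairs of odd entries. In each ordering, give a group with sum $2k$ its own block of $k$ consecutive edges, say $w_1w_2,w_3w_4,\ldots,w_{2k-1}w_{2k}$.

For $i=1,\ldots,k-1$, switch an edge over $w_{2i-1}w_{2i}$ and an edge over $w_{2i+1}w_{2i+2}$ to edges over $w_{2i-1}w_{2i+1}$ and $w_{2i}w_{2i+2}$. This produces one table, with cyclic order $w_1,w_3,\ldots,w_{2k-1},w_{2k},\ldots,w_4,w_2$. If the group is a pair of odd entries $p$ and $2k-p$, also switch the edges over $w_{p-1}w_{p+1}$ and $w_pw_{p+2}$ to edges over $w_{p-1}w_p$ and $w_{p+1}w_{p+2}$. This splits the table into tables of sizes $p$ and $2k-p$.

In each seating, a block needs at most $k$ switches, and a couple is involved in at most three. The new pairs for one seating are distinct, and each joins two consecutive edges of its ordering. Hence they also differ from the new pairs for the other seating.
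\end{proof}

The edges that these switches require will be supplied by a bounded number of further seatings, which take the discarded edges in return without changing their type.

\begin{lemma}\label{absorber}
Let $n$ be even and sufficiently large. Let $F$ be a type of order $n$ that has at least two odd entries and does not have exactly one entry equal to $2$. Then $K_n$ has a regular spanning subgraph $H$, of odd degree at most $1201$, such that $\widehat H$ has an $F$-factorization.
\end{lemma}

\begin{proof}
Take $v$, $J$, $M_1$, $M_2$ and the switches from Lemma~\ref{switches}.

\medskip\noindent
STEP 1: \emph{Compensating for a switch.} Consider a switch from $xe,ya$ to $xa,ye$. Put $p_0=a$ and $p_3=e$, and choose people $p_1,p_2,q_0,q_1,q_2$ from five further \emph{auxiliary} couples. Define three \emph{patterns}
\[
\Pi_0=\{xp_0,\bar xq_0,yp_1,\bar yq_1\},\quad
\Pi_1=\{xp_1,\bar xq_2,yp_2,\bar yq_0\},\quad
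\Pi_2=\{xp_2,\bar xq_1,yp_3,\bar yq_2\}.
\]
Suppose that a seating contains $\Pi_i$. Interchanging $x$ with $y$ and $\bar x$ with $\bar y$ changes only these four edges, and preserves the type. We call this \emph{flipping} $\Pi_i$. Flipping all three patterns has the net effect of removing $xa,ye$ and adding $xe,ya$, which is the reverse of the switch.

Each pattern lies over two disjoint paths on three couples. Complete these paths to triangles. The six triangles obtained from one switch are edge-disjoint, and each of their edges is a new pair of the switch or contains an auxiliary couple.

Choose the auxiliary couples for one switch at a time. Let $R$ be the graph formed by $J$, all new pairs and all triangles chosen so far. We use no couple as an auxiliary couple more than $20$ times. Then each couple is associated with at most $26$ switches, so $R$ has maximum degree at most $1+6\cdot26=157$. At most $5v/20\leq n/4$ couples are ever exhausted. We can therefore choose each auxiliary couple to be distinct from, and nonadjacent in $R$ to, the other couples of its switch. At the end, all the triangles are edge-disjoint and avoid $J$.

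\medskip\noindent
STEP 2: \emph{Grouping the patterns.} There are at most $3v$ patterns, and each shares a couple with fewer than $6\cdot26\cdot3=468$ others. By greedy colouring, they fall into at most $468$ classes, each consisting of patterns on disjoint sets of couples. Put $c=\max\{1,\lfloor v/20\rfloor\}$. Subdividing the classes so that each has at most $c$ patterns leaves at most $468+3v/c\leq600$ classes.

A cycle of length $k\geq3$ contains $\max\{1,\lfloor k/4\rfloor\}\geq k/7$ disjoint three-vertex paths with no edges between them. Hence the cycles of $F^\flat$ that come from entries at least $3$ contain $\max\{2,\lceil v/7\rceil\}\geq2c$ such paths.

\medskip\noindent
STEP 3: \emph{Placing copies of $F^\flat$.} For each class in turn, we find a copy of $F^\flat$ in $K_n$ in which some of these paths are mapped onto the paths beneath the patterns of the class. The copy must avoid $J$, the triangles of the other classes, and the earlier copies. The graph of forbidden edges has maximum degree at most $\Delta=157+1200$.

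We use the exchange argument of Sauer and Spencer~\cite{SS}. At most $6c\leq n/2$ vertices of $F^\flat$ have prescribed images. An edge between two of them is mapped into a triangle of the current class, and so is not forbidden. Extend the prescribed images to a bijection that uses as few forbidden edges as possible. Suppose that it uses one, and let $u$ be an unprescribed end of the corresponding edge of $F^\flat$. For all but at most $4\Delta+3$ of the unprescribed vertices $w$, exchanging the images of $u$ and $w$ leaves no forbidden edge at either vertex. For large $n$, this contradicts minimality. Thus the required copy exists.

\medskip\noindent
STEP 4: \emph{The factorization.} Let $H$ be the union of $J$ and these copies. It is regular, of odd degree at most $1201$. By Lemma~\ref{cycle}, the edges over each copy split into four seatings of type $F$. A couple occurs in at most one pattern of a class. So, after interchanging the two spouses in suitable couples throughout these four seatings, we may assume that the first of them contains all patterns of the class.

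Together with $M_1$ and $M_2$, these seatings partition $\widehat H$. Now perform all the switches and flip all the patterns. By Step~1, the total multiset of edges is unchanged. Every seating now has type $F$, as required.
\end{proof}

We can now prove our second main result.

\medskip\noindent
\textbf{Theorem~\ref{large}.} \emph{There is an integer $n_0$ such that $\hop(F)$ has a solution for every type $F$ of order $n\geq n_0$, except possibly when $F$ has exactly one entry equal to $2$ and at least two odd entries.}

\begin{proof}
By Theorem~\ref{main}, we may assume that $F$ has at least two odd entries. Then it does not have exactly one entry equal to $2$, so $F^\flat$ is defined. If $n$ is even, let $H$ be the graph of Lemma~\ref{absorber}. If $n$ is odd, let $H$ have no edges.

The graph $K_n-H$ is regular of even degree, and its complement has maximum degree at most $1201$. It is therefore $(\eta,h)$-typical for any fixed $\eta$ and $h$, once $n$ is large enough. By Theorem~\ref{keevash} with $\gamma=1/3$, it decomposes into copies of $F^\flat$. Each copy gives four seatings of type $F$ by Lemma~\ref{cycle}. These and the $F$-factorization of $\widehat H$ solve $\hop(F)$.
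\end{proof}

Theorems~\ref{main} and~\ref{large} do not settle the honeymoon Oberwolfach problem in full. Apart from finitely many instances, what remains is the family of types with exactly one entry equal to $2$ and at least two odd entries. Our argument misses this family because, in Lemma~\ref{cycle}, tables of size $2$ can only be produced two or more at a time. We also have no explicit value for $n_0$, since it depends on Theorem~\ref{keevash}.

\begin{thebibliography}{99}
\bibitem{A1} M. Akbari, On the generalized honeymoon Oberwolfach problem, arXiv:2603.05736.
\bibitem{A2} M. Akbari, A complete solution to the generalized honeymoon Oberwolfach problem with one round table, arXiv:2607.01130.
\bibitem{W} B. Alspach, The wonderful Walecki construction, \emph{Bull. Inst. Combin. Appl.} 52 (2008), 7--20.
\bibitem{B} D. Bryant, Hamilton cycle rich two-factorizations of complete graphs, \emph{J. Combin. Des.} 12 (2004), 147--155.
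\bibitem{BD} D. Bryant and P. Danziger, On bipartite 2-factorizations of $K_n-I$ and the Oberwolfach problem, \emph{J. Graph Theory} 68 (2011), 22--37.
\bibitem{BDL} A. C. Burgess, P. H. Danziger and A. Lacaze-Masmonteil, A complete solution to the directed Oberwolfach problem of order $2\pmod 4$ with cycles of even lengths, arXiv:2602.16888.
\bibitem{GJKKO} S. Glock, F. Joos, J. Kim, D. K\"uhn and D. Osthus, Resolution of the Oberwolfach problem, \emph{J. Eur. Math. Soc.} 23 (2021), 2511--2547.
\bibitem{H} R. H\"aggkvist, A lemma on cycle decompositions, \emph{Ann. Discrete Math.} 27 (1985), 227--232.
\bibitem{JS} M. R. Jerade and M. \v{S}ajna, The honeymoon Oberwolfach problem: small cases, arXiv:2407.00204.
\bibitem{KS} P. Keevash and K. Staden, The generalised Oberwolfach problem, \emph{J. Combin. Theory Ser. B} 152 (2022), 281--318.
\bibitem{LS} D. Lepine and M. \v{S}ajna, On the honeymoon Oberwolfach problem, \emph{J. Combin. Des.} 27 (2019), 420--447.
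\bibitem{R} G. Rinaldi, The Oberwolfach problem with loving couples, \emph{J. Combin. Des.} 32 (2024).
\bibitem{SS} N. Sauer and J. Spencer, Edge disjoint placement of graphs, \emph{J. Combin. Theory Ser. B} 25 (1978), 295--302.
\bibitem{T} T. Traetta, A complete solution to the two-table Oberwolfach problems, \emph{J. Combin. Theory Ser. A} 120 (2013), 984--997.
\end{thebibliography}

\appendix

\section{Factorizations of two small full rings}\label{A:small}

These two factorizations complete the proof of Lemma~\ref{small}. All links are $B_0$.

\subsection*{$F=[6]$}
Let the columns be $a,b,c$. Take the two seatings
\[
\{a_1a_3,\ a_0b_2,\ a_2b_0,\ b_1c_3,\ b_3c_1,\ c_0c_2\},\qquad
\{a_1a_2,\ a_0b_0,\ a_3b_3,\ b_1c_1,\ b_2c_2,\ c_0c_3\},
\]
together with their images under the cyclic permutations of $a,b,c$.

\subsection*{$F=[2,6]$}
Let the columns be $a,b,c,d$. The first two seatings are
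\begin{align*}
&\{a_0b_0,\ a_1b_1,\ b_2c_0,\ b_3c_3,\ c_1d_1,\ c_2d_2,\ d_0a_2,\ d_3a_3\},\\
&\{a_2b_2,\ a_3b_3,\ b_0c_2,\ b_1c_1,\ c_0d_0,\ c_3d_3,\ d_1a_1,\ d_2a_0\}.
\end{align*}
In each link they leave a matching of two edges on the even labels, and a matching of two edges on the odd labels. For each of the four cyclic shifts $(u,v,w,x)$ of $(a,b,c,d)$, form a seating from the remaining even matching between $u$ and $v$, the remaining odd matching between $v$ and $w$, and the verticals $u_1u_3$, $w_0w_2$, $x_0x_3$ and $x_1x_2$.

\end{document}
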